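\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Rho}{\mathrm{P}}

\begin{document}

\title{Pure spinors and the Robinson theorems in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Taghavi-Chabert's three Robinson theorems. These
concern a pure spinor field $\xi$ on a complex Riemannian manifold of odd
dimension, and relate the geometry of its null distribution to the existence of
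null solutions of three zero-rest-mass equations.

The two existence results in valence $k>2$ are deduced from the Leibniz rule: a
null solution is the product of a solution of valence two and of $k-2$ copies of
a spinor parallel along the leaves. The argument also gives curvature conditions
that are necessary as well as sufficient.
\end{abstract}

\section{Introduction and motivation}

Let $(\M,g)$ be an oriented spin complex Riemannian manifold of dimension
$n=2m+1$. A pure spinor field $\xi$ on $\M$ spans a line bundle $\mcL$ and
determines a totally null distribution $\N$ of rank $m$, whose orthogonal
complement $\N^\perp\supset\N$ has rank $m+1$. A \emph{Robinson theorem}
describes, in terms of these distributions, when a field of the form
$\ee^\psi\xi^{\otimes k}$ can solve a massless field equation.

The original result, on Maxwell fields in dimension four, is due to Robinson
\cite{Rob61}. Sommers \cite{Som76} extended it to higher valence, and Hughston
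and Mason \cite{HM88} to all even dimensions; see also \cite{TC16}. In odd
dimensions there are three field equations to consider, and Taghavi-Chabert
\cite[Theorems 5.19--5.21]{TC17} obtained a Robinson theorem for each. The
hardest step in that work is existence in valence $k>2$. For the second equation
it is settled by writing down an overdetermined system for $\psi$,
differentiating it, and verifying the resulting compatibility condition term by
term. For the third equation the proof is omitted.

We prove all three theorems, for every $k\geq2$, without this computation. Let
$\E$ be $\N$ for the second equation and $\N^\perp$ for the third. We observe
that
\begin{itemize}
\item in valence two, the equations say that a decomposable form is closed, so
  that the Frobenius theorem solves them;
\item if $\phi_2$ is a null solution of valence two and $\zeta$ is a section of
  $\mcL$, the Leibniz rule shows that $\phi_2\otimes\zeta^{\otimes(k-2)}$ is a
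  solution precisely when $\zeta$ is parallel along $\E$;
\item such a $\zeta$ exists precisely when $\nabla$ induces a flat connection on
  $\mcL$ along $\E$.
\end{itemize}

The first point is not new. It is used in \cite{TC17}, where the argument is
credited to Eastwood and to Mason, and Batista \cite{Bat13} gives an
even-dimensional version. Our contribution is the reduction of higher valence to
valence two expressed by the second point. It is close in spirit to Penrose's
spin raising \cite{PR86}, and to Bailey's four-dimensional treatment of null
fields by means of bundles on the leaf space \cite{Bai91}. For the first
equation, the theorem in valence $k>2$ asserts only necessary conditions. Our
derivation of these begins as in \cite{TC17}, but is carried out directly from
the Clifford relations. No result of \cite{TC17} is assumed.

\paragraph{Structure of the paper:}
Section \ref{sec-alg} collects the algebra we need. Section \ref{sec-proj}
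contains two lemmas on totally geodetic distributions. The two main steps are
Propositions \ref{prop-two} and \ref{prop-factor}, and the Robinson theorems are
Theorems \ref{thm-zrm}, \ref{thm-co} and \ref{thm-nc}. Example \ref{exa} shows
that the curvature hypothesis in Theorem \ref{thm-co} is strictly weaker than
the one in \cite{TC17}. Appendix \ref{app} translates our conditions into the
index notation of that article.

\section{Spinor calculus}\label{sec-alg}

We work with germs of holomorphic objects at a point of $\M$, so every statement
is local. Vectors and $1$-forms are identified by $g$. The indices $i,j,l$ run
from $1$ to $m$, and $I,J,K$ from $0$ to $m$.

\subsection{Clifford multiplication}

Let $\mcS$ be the spinor bundle. A form $\alpha$ acts on a spinor $s$ by
$\alpha\cdot s=\gamma(\alpha)s$, and for any vector $v$,
\begin{equation}\label{eq-cliff}
 \gamma(v)\gamma(\alpha)=\gamma(v\wedge\alpha-v\lrcorner\,\alpha)\,.
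\end{equation}
In particular, $\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=-2g(v,w)$. A spinor $\xi$
is \emph{pure} if the totally null space $\N:=\{v:v\cdot\xi=0\}$ has dimension
$m$. We fix a pure spinor field $\xi$ and put $\mcL:=\langle\xi\rangle$. The
following facts are classical \cite{Car81,Che54}.
\begin{itemize}
\item[(S1)] The map $\gamma$ is injective on forms of any fixed degree.
\item[(S2)] The spinors annihilated by every element of $\N$ are those of
  $\mcL$.
\item[(S3)] There is an invariant non-degenerate bilinear form on $\mcS$, either
  symmetric or skew, such that
  $\langle v\cdot s,t\rangle=(-1)^m\langle s,v\cdot t\rangle$.
\end{itemize}
We identify $s\otimes t\in\mcS\otimes\mcS$ with the endomorphism
$\langle t,\cdot\rangle s$. The next lemma is also classical, and we recall its
proof.

\begin{lem}\label{lem-square}
The map $\gamma$ sends $(m+1)$-forms into $\odot^2\mcS$ and $(m-1)$-forms into
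$\wedge^2\mcS$. It restricts to an isomorphism from $\wedge^m\N$ onto
$\mcL^{\otimes2}$.
\end{lem}

\begin{proof}
Up to an overall sign, exchanging the factors of $\mcS\otimes\mcS$ is taking the
adjoint. By (S3), the adjoint of a product of $p$ orthogonal vectors is
$(-1)^{mp+p(p-1)/2}$ times that product. The exchange thus acts on the image of
the $p$-forms by a sign $\epsilon_p$, where
$\epsilon_{p+1}=(-1)^{m+p}\epsilon_p$. Hence
$\epsilon_{m+1}=\epsilon_m=-\epsilon_{m-1}$.

If $0\neq\omega\in\wedge^m\N$, then $\gamma(v)\gamma(\omega)=0$ for all
$v\in\N$. So $\gamma(\omega)=\xi\otimes t$ with $t\neq0$, by (S1) and (S2). Now
$t\otimes\xi=\epsilon_m\,\xi\otimes t$ forces $t\in\mcL$ and $\epsilon_m=1$.
\end{proof}

\subsection{Adapted frames}

Choose a frame $e_1,\dots,e_m$ of $\N$ and a section $u=e_0$ of $\N^\perp$ with
$g(u,u)=-1$. Since $\gamma(u)$ squares to $1$ and anticommutes with $\N$, fact
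(S2) gives $u\cdot\xi=\pm\xi$. We fix the sign of $u$ so that $u\cdot\xi=\xi$.
Complete the frame by vectors $f_i$ with $g(e_i,f_j)=\delta_{ij}$ and
$g(f_i,f_j)=g(f_i,u)=0$, and set
\[
 s_0:=-\xi\,,\qquad s_i:=f_i\cdot\xi\,.
\]
Expanding a vector $v$ in the frame, we find
\begin{equation}\label{eq-frame}
 v\cdot\xi=\sum_I g(v,e_I)\,s_I\,.
\end{equation}
As $v\mapsto v\cdot\xi$ has rank $m+1$, the $s_I$ form a basis of its image
$\mcS'$. The Clifford relations give
\begin{equation}\label{eq-contract}
 e_l\cdot s_j=-2\delta_{lj}\,\xi\,,\qquad
 e_l\cdot f_i\cdot s_j=2\delta_{lj}\,s_i-2\delta_{li}\,s_j\,.
\end{equation}

\section{Differential geometry of pure spinor fields}

Let $\nabla$ denote the Levi-Civita connection and its lift to $\mcS$. We write
$R$, $C$ and $\Phi$ for the Riemann, Weyl and tracefree Ricci tensors, with
$C=0$ if $n=3$. The curvature of $\mcS$ is a non-zero constant multiple of
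$\gamma(R(X,Y))$.

\subsection{Projective pure spinor fields}\label{sec-proj}

Put $\Gamma_{IJK}:=g(\nabla_{e_I}e_J,e_K)$. This is skew in $JK$, and
\begin{equation}\label{eq-bracket}
 g([e_I,e_J],e_K)=\Gamma_{IJK}-\Gamma_{JIK}\,.
\end{equation}
Differentiating $e_j\cdot\xi=0$ and $u\cdot\xi=\xi$ along any vector $X$ yields
\begin{equation}\label{eq-diff}
 e_j\cdot\nabla_X\xi=-(\nabla_Xe_j)\cdot\xi\,,\qquad
 u\cdot\nabla_X\xi=\nabla_X\xi-(\nabla_Xu)\cdot\xi\,.
\end{equation}

\subsubsection{Geometric properties}

A distribution $\E$ is \emph{totally geodetic} if $\nabla_X$ preserves its
sections for all $X\in\E$. It is then integrable, since $\nabla$ is torsionfree.
As in \cite{TC17}, $\N$ is called \emph{co-integrable} if $\N^\perp$ is
integrable, and \emph{totally co-geodetic} if $\N^\perp$ is totally geodetic.

\begin{lem}\label{lem-geod}
Let $\E$ be $\N$ or $\N^\perp$.
\begin{enumerate}
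\item $\E$ is totally geodetic if and only if $\nabla_X\xi\in\mcL$ for all
  $X\in\E$.
\item In that case, $\mcL$ has a nowhere-vanishing section parallel along $\E$
  if and only if $R(X,Y)\cdot\xi=0$ for all $X,Y\in\E$.
\item $\N^\perp$ is totally geodetic if and only if it is integrable and $\dd u$
  restricts to zero on it.
\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{eq-diff} and (S2), $\nabla_X\xi\in\mcL$ if and only if $\nabla_X$
preserves $\N$. As $\nabla$ is metric, this is the same as preserving
$\N^\perp$.

2. By part 1, $\nabla$ induces a connection on $\mcL$ along the leaves of $\E$,
and the condition says that it is flat. Explicitly, write
$\nabla_X\xi=\alpha(X)\xi$ for $X\in\E$. The condition says that $\alpha$ is
closed along the leaves. By the Poincar\'e lemma with parameters, this means
that $\alpha=\dd h|_\E$ for some $h$, that is, $\ee^{-h}\xi$ is parallel along
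$\E$.

3. $\N^\perp$ is totally geodetic if and only if all $\Gamma_{IJl}$ vanish, or
equivalently, by skewness, all $\Gamma_{IJK}$ vanish. A tensor symmetric in $IJ$
and skew in $JK$ is zero, so this is equivalent to the vanishing of
\eqref{eq-bracket}. For $K\geq1$ that is the integrability of $\N^\perp$, and
for $K=0$ it reads $\dd u(e_I,e_J)=0$.
\end{proof}

\subsubsection{Curvature conditions}

The two curvature hypotheses used in \cite{TC17} are
\begin{align}
 C(X,Y)\cdot\xi&=0 &&\text{for all }X,Y\in\N^\perp\,,\label{eq-W}\\
 \Phi(X,Y)&=0 &&\text{for all }X\in\N,\ Y\in\N^\perp\,.\label{eq-Phi}
\end{align}

\begin{lem}\label{lem-curv}
For $X,Y\in\N$, we have $R(X,Y)\cdot\xi=C(X,Y)\cdot\xi$. If \eqref{eq-W} and
\eqref{eq-Phi} hold, then $R(X,Y)\cdot\xi=0$ for all $X,Y\in\N^\perp$.
\end{lem}

\begin{proof}
We have $R(X,Y)=C(X,Y)+\Rho X\wedge Y-\Rho Y\wedge X$, where the symmetric
endomorphism $\Rho$ (the Schouten tensor, up to convention) is a linear
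combination of $\Phi$ and the identity. By \eqref{eq-cliff} and the symmetry of
$\Rho$,
\[
 R(X,Y)\cdot\xi=C(X,Y)\cdot\xi+(\Rho X)\cdot Y\cdot\xi-(\Rho Y)\cdot X\cdot\xi\,.
\]
The last two terms vanish for $X,Y\in\N$. For $X\in\N$ and $Y=u$, they reduce to
$(\Rho X)\cdot\xi$. This is zero under \eqref{eq-Phi}, which says that $\Phi$
maps $\N$ to $\N$.
\end{proof}

\subsection{Null zero-rest-mass fields}

For a section $\phi$ of $\mcS^{\otimes k}$, let $\D\phi:=\gamma^a\nabla_a\phi$,
where $\gamma^a$ acts on the first factor.

\begin{defn}[\cite{TC17}]
A \emph{null field of valence $k\geq2$} is a nowhere-vanishing section
$\phi=\ee^\psi\xi^{\otimes k}$ of $\mcL^{\otimes k}$. It is a \emph{zrm field}
if the total symmetrisation of $\D\phi$ vanishes. It is a \emph{co-zrm field} if
the skew part of $\D\phi$ in the first two factors vanishes.
\end{defn}

Since $\D\phi$ is symmetric in its last $k-1$ factors, $\phi$ is both zrm and
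co-zrm if and only if $\D\phi=0$. By \eqref{eq-frame}, the Leibniz rule takes
the form
\begin{equation}\label{eq-Leibniz}
 \D(\xi^{\otimes p}\otimes\chi)=\D(\xi^{\otimes p})\otimes\chi
 +\sum_I s_I\otimes\xi^{\otimes(p-1)}\otimes\nabla_{e_I}\chi
\end{equation}
for any $p\geq1$ and any function or spinor field $\chi$ of any valence.

\subsubsection{Valence two}

\begin{prop}\label{prop-two}
There is a null field of valence two that is
\begin{enumerate}
\item zrm, if and only if $\N^\perp$ is integrable;
\item co-zrm, if and only if $\N$ is integrable;
\item both zrm and co-zrm, if and only if $\N^\perp$ is totally geodetic.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem-square}, the null fields of valence two are the
$\gamma(\omega)$, where $\omega$ is a nowhere-vanishing multiple of
$e_1\wedge\dots\wedge e_m$. From \eqref{eq-cliff},
\[
 \D\gamma(\omega)=\gamma(\dd\omega)+\gamma(\delta\omega)\,,\qquad
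 \delta=\pm\star\dd\,\star\,,
\]
and by the same lemma the two terms are the symmetric and skew parts. In view of
(S1), the zrm equation is $\dd\omega=0$ and the co-zrm equation is
$\dd{\star\omega}=0$.

The metric has constant components in our frame, so
$\star\omega=c\,u\wedge\omega$ for a constant $c\neq0$. Thus $\omega$ and
$\star\omega$ are decomposable, with kernels $\N^\perp$ and $\N$. By the
Frobenius theorem, a nowhere-vanishing decomposable form has a closed
nowhere-vanishing multiple if and only if its kernel is integrable. This proves
1 and 2.

If $\dd\omega=0$, then $\dd{\star\omega}=c\,\dd u\wedge\omega$, which vanishes
if and only if $\dd u$ restricts to zero on $\N^\perp$. So 3 follows from 1 and
part 3 of Lemma \ref{lem-geod}.
\end{proof}

\subsubsection{Higher valence}

We treat the co-zrm equation and the equation $\D\phi=0$ together. Let $\D_\N$
be the skew part of $\D$ in the first two factors, and let $\D_{\N^\perp}:=\D$.
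For $\E=\N$ or $\N^\perp$, formula \eqref{eq-Leibniz} with $p=2$ gives
\begin{equation}\label{eq-key}
 \D_\E(\xi^{\otimes2}\otimes\chi)=\D_\E(\xi^{\otimes2})\otimes\chi
 +\sum_{e_I\in\E}\sigma_I\otimes\nabla_{e_I}\chi\,.
\end{equation}
Here $\sigma_I$ is $s_I\otimes\xi$ if $\E=\N^\perp$, and is the skew part of
$s_I\otimes\xi$ if $\E=\N$, in which case the term $I=0$ drops out. In both
cases the $\sigma_I$ that occur are linearly independent.

\begin{prop}\label{prop-factor}
Let $k>2$, and let $\E$ be $\N$ or $\N^\perp$. The null solutions of
$\D_\E\phi=0$ of valence $k$ are exactly the products
\[
 \phi=\phi_2\otimes\zeta^{\otimes(k-2)}\,,
\]
where $\phi_2$ is a null solution of valence two and $\zeta$ is a
nowhere-vanishing section of $\mcL$ parallel along $\E$. They exist if and only
if $\E$ is totally geodetic and $R(X,Y)\cdot\xi=0$ for all $X,Y\in\E$.
\end{prop}

\begin{proof}
Given such a product, rescale $\xi$ so that $\phi_2=\xi^{\otimes2}$. Both terms
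on the right of \eqref{eq-key} vanish, so the product is a solution.

Conversely, let $\phi$ be a null solution, and write
$\phi=\xi^{\otimes2}\otimes\zeta^{\otimes(k-2)}$ with $\zeta$ a section of
$\mcL$. Apply \eqref{eq-key} and project the third factor to $\mcS/\mcL$. The
independence of the $\sigma_I$ gives $\nabla_X\zeta\in\mcL$ for $X\in\E$, so
$\E$ is totally geodetic by Lemma \ref{lem-geod}. By Proposition \ref{prop-two}
there is then a solution of valence two. Rescale $\xi$, and $\zeta$ accordingly,
so that this solution is $\xi^{\otimes2}$. Now \eqref{eq-key} says that
$\zeta^{\otimes(k-2)}$, and hence $\zeta$, is parallel along $\E$.

The last assertion follows from Proposition \ref{prop-two} and parts 1 and 2 of
Lemma \ref{lem-geod}.
\end{proof}

The freedom in the function $\psi$ is also read off from the Leibniz rule.

\begin{lem}\label{lem-free}
Let $\phi$ be a null field of valence $k\geq2$ and $h$ a function. If $\phi$ is
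co-zrm, then $\ee^h\phi$ is co-zrm if and only if $h$ is constant along $\N$. If
$\phi$ is zrm, or satisfies $\D\phi=0$, then $\ee^h\phi$ has the same property
if and only if $h$ is constant along $\N^\perp$.
\end{lem}

\begin{proof}
Take $\phi=\xi^{\otimes k}$, $p=k$ and $\chi=\ee^h$ in \eqref{eq-Leibniz}. The
tensors $s_I\otimes\xi^{\otimes(k-1)}$ are independent, and so are their
symmetrisations. Their skew parts in the first two factors are zero for $I=0$
and independent for $I\geq1$.
\end{proof}

\subsubsection{The Robinson theorems}

\begin{thm}[zrm fields]\label{thm-zrm}
If $\ee^\psi\xi^{\otimes k}$ is a zrm field, $k\geq2$, then
\begin{equation}\label{eq-zrm-frame}
 \Gamma_{ijl}=0\,,\qquad 2\,\Gamma_{i0j}=k\,\Gamma_{0ij}\,,
\end{equation}
and $\xi$ satisfies the spinor equations \eqref{eq-Z1} and \eqref{eq-Z2} below.
In particular, the bracket of two sections of $\N$ lies in $\N^\perp$. For
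$k=2$, a function $\psi$ with this property exists if and only if $\N$ is
co-integrable. For any $k$, it is unique up to adding a function constant along
$\N^\perp$.
\end{thm}

\begin{proof}
The last two assertions are contained in Proposition \ref{prop-two} and Lemma
\ref{lem-free}. For the rest, rescale $\xi$ so that $\psi=0$. In the symmetric
algebra of $\mcS$, which has no zero divisors, we may cancel $k-2$ factors $\xi$
from the zrm equation. This leaves
\begin{equation}\label{eq-quad}
 \xi\odot\bigl(\D\xi-(k-1)\nabla_u\xi\bigr)
 +(k-1)\sum_i s_i\odot\nabla_{e_i}\xi=0\,.
\end{equation}
Hence
\begin{equation}\label{eq-mod}
 \sum_i s_i\odot\nabla_{e_i}\xi=0\qquad\text{in }\odot^2(\mcS/\mcL)\,.
\end{equation}
Completing the $s_i$ to a basis of $\mcS/\mcL$, we see that
\[
 \nabla_{e_i}\xi=a_i\,\xi+\sum_j b_{ij}\,s_j\,,\qquad b_{ij}=-b_{ji}\,.
\]
Apply $e_j$ to this equation. By \eqref{eq-frame}, \eqref{eq-contract} and
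\eqref{eq-diff}, we get $\Gamma_{ijl}=0$ and $\Gamma_{i0j}=2b_{ij}$.

Substituting back into \eqref{eq-quad} and cancelling $\xi$ gives
$\D\xi\equiv(k-1)\nabla_u\xi$ modulo $\mcS'$. On the other hand, by
\eqref{eq-diff},
\[
 \D\xi=\sum_i\bigl(f_i\cdot\nabla_{e_i}\xi+e_i\cdot\nabla_{f_i}\xi\bigr)
 -u\cdot\nabla_u\xi
 \equiv\sum_{i,j}b_{ij}\,f_i\cdot s_j-\nabla_u\xi\pmod{\mcS'}\,.
\]
So $k\nabla_u\xi\equiv\sum b_{ij}\,f_i\cdot s_j$ modulo $\mcS'$. Apply $e_l$,
which maps $\mcS'$ into $\mcL$. The same three formulae yield
$k\,\Gamma_{0lj}=4b_{lj}$, and \eqref{eq-zrm-frame} follows. The claim about
brackets is then immediate from \eqref{eq-bracket}. Appendix \ref{app} shows
that \eqref{eq-Z1} and \eqref{eq-Z2} follow by rewriting \eqref{eq-mod} and
\eqref{eq-zrm-frame}.
\end{proof}

\begin{thm}[co-zrm fields]\label{thm-co}
There is a function $\psi$ for which $\ee^\psi\xi^{\otimes k}$ is a co-zrm field
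if and only if
\begin{itemize}
\item for $k=2$: $\N$ is integrable;
\item for $k>2$: $\N$ is totally geodetic, hence integrable, and
  $C(X,Y)\cdot\xi=0$ for all $X,Y\in\N$.
\end{itemize}
In particular, if $\N$ is totally geodetic and \eqref{eq-W} holds, then $\psi$
exists for every $k\geq2$. It is unique up to adding a function constant along
$\N$.
\end{thm}

\begin{proof}
Combine Propositions \ref{prop-two} and \ref{prop-factor}, for $\E=\N$, with
Lemmas \ref{lem-curv} and \ref{lem-free}.
\end{proof}

\begin{thm}[Fields that are both zrm and co-zrm]\label{thm-nc}
There is a function $\psi$ for which $\D(\ee^\psi\xi^{\otimes k})=0$ if and only
if
\begin{itemize}
\item for $k=2$: $\N$ is totally co-geodetic;
\item for $k>2$: $\N$ is totally co-geodetic and $R(X,Y)\cdot\xi=0$ for all
  $X,Y\in\N^\perp$.
\end{itemize}
In particular, if $\N$ is totally co-geodetic and \eqref{eq-W} and
\eqref{eq-Phi} hold, then $\psi$ exists for every $k\geq2$. It is unique up to
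adding a function constant along $\N^\perp$.
\end{thm}

\begin{proof}
The same four results apply, with $\E=\N^\perp$.
\end{proof}

\begin{exa}\label{exa}
For $m\geq2$, consider the warped product
\[
 g=2\sum_i\dd x^i\,\dd y^i-\ee^{2y^1}\dd z^2\,,\qquad
 \N=\langle\partial_{y^1},\dots,\partial_{y^m}\rangle\,,\qquad
 u=\pm\ee^{-y^1}\partial_z\,.
\]
If $X$ and $Y$ are among the $\partial_{x^i},\partial_{y^i}$, then $\nabla_XY=0$
and $\nabla_X\partial_z=\nabla_{\partial_z}X=X(y^1)\,\partial_z$. So $\N$ is
totally geodetic and $R(X,Y)=0$ for $X,Y\in\N$. Null co-zrm fields therefore
exist in every valence.

However, for $X=\partial_{y^1}$ and
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, we find $R(X,u)X=u$ and
$\mathrm{Ric}(X,X)=-1$, whence $C(X,u)X\equiv\frac{n-3}{n-2}\,u$ modulo $\N$. A
$2$-form that annihilates $\xi$ must preserve $\N$, so \eqref{eq-W} fails. Thus
\eqref{eq-W} is sufficient but not necessary for co-zrm fields. The assertion of
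its necessity in \cite[Corollary 5.18]{TC17} should be replaced, for these
fields, by the condition in Theorem \ref{thm-co}.
\end{exa}

\appendix
\section{Spinorial description of the geometric conditions}\label{app}

In \cite{TC17}, spinors carry abstract indices $A,B,\dots$, and $\xi^{aA}$ is
defined by $v_a\xi^{aA}=(v\cdot\xi)^A$. Similarly, $\xi^{abA}$ represents the
action of $2$-forms on $\xi$. Formula \eqref{eq-frame} says that
$\xi^{aA}=\sum_I e_I^a\,s_I^A$. Contraction with $\xi^{aA}$ therefore restricts
a tensor index to $\N^\perp$, and contraction with $\xi^{[A}\xi^{aB]}$ restricts
it to $\N$. Skewing a spinor index with $\xi$ reduces it modulo $\mcL$.

\paragraph{Curvature.}
Conditions \eqref{eq-W} and \eqref{eq-Phi} thus read
$\xi^{aA}\xi^{bB}C_{abcd}\,\xi^{cdC}=0$ and
$\xi^{aA}\xi^{b[B}\Phi_{ab}\,\xi^{C]}=0$.

\paragraph{Geodetic and integrable distributions.}
By part 1 of Lemma \ref{lem-geod}, $\N$ is totally geodetic, respectively
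totally co-geodetic, if and only if
\[
 \bigl(\xi^{[A}\xi^{aB]}\nabla_a\xi^{[C}\bigr)\xi^{D]}=0\,,
 \qquad\text{respectively}\qquad
 \bigl(\xi^{aA}\nabla_a\xi^{[B}\bigr)\xi^{C]}=0\,.
\]
The equation $(\xi^{a[A}\nabla_a\xi^{B})\xi^{C]}=0$ says that
$\sum_i s_i\wedge\nabla_{e_i}\xi=0$ in $\wedge^2(\mcS/\mcL)$. By Cartan's lemma,
this means that $\nabla_{e_i}\xi\equiv\sum_j b_{ij}s_j$ modulo $\mcL$, with $b$
symmetric. Applying the $e_j$ and using (S2), we see that this is equivalent to
$\Gamma_{ijl}=0$ and $\Gamma_{ij0}=\Gamma_{ji0}$. Since $\Gamma_{ijl}$ is skew
in $jl$, these conditions amount to $\Gamma_{ijK}=\Gamma_{jiK}$, which by
\eqref{eq-bracket} is the integrability of $\N$.

\paragraph{The conditions of Theorem \ref{thm-zrm}.}
Equation \eqref{eq-mod}, which does not depend on the scale of $\xi$, reads
\begin{equation}\label{eq-Z1}
 \xi^{[A}\bigl(\xi^{aB]}\nabla_a\xi^{[C}\bigr)\xi^{D]}
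 +\xi^{[C}\bigl(\xi^{aD]}\nabla_a\xi^{[A}\bigr)\xi^{B]}=0\,.
\end{equation}
Next, set
$T^{ABC}:=(\xi^{aA}\nabla_a\xi^{bB})\,\xi_b^{C}+(\xi^{aA}\nabla_a\xi^{B})\,\xi^{C}$.
By \eqref{eq-diff} and \eqref{eq-frame}, for any scale of $\xi$,
\[
 T=-\sum_{I,J}s_I\otimes\bigl((\nabla_{e_I}e_J)\cdot\xi\bigr)\otimes s_J
  =\sum_{I,J,K}\Gamma_{IJK}\;s_I\otimes s_J\otimes s_K\,.
\]
The expression
$(\xi^{a[A}\nabla_a\xi^{bB]})\,\xi_b^{[C}\xi^{D]}=T^{[AB][C}\xi^{D]}$ therefore
vanishes if and only if $\Gamma_{IJl}=\Gamma_{JIl}$, that is, if and only if
$\N$ is co-integrable.

Finally, suppose that $\Gamma_{ijl}=0$, and put
$Q_{ij}:=\xi^{[A}s_i^{B]}\,s_j^{[C}\xi^{D]}$. Then
\[
 T^{[AB][C}\xi^{D]}=\sum_{i,j}(\Gamma_{i0j}-\Gamma_{0ij})\,Q_{ij}\,,\qquad
 \xi^{[A}T^{B]CD}=2\sum_{i,j}\Gamma_{i0j}\,Q_{ij}\,.
\]
So $2\Gamma_{i0j}=k\Gamma_{0ij}$ is equivalent to
$T^{[AB][C}\xi^{D]}=\frac{k-2}{2k}\,\xi^{[A}T^{B]CD}$, or in full,
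\begin{equation}\label{eq-Z2}
 \bigl(\xi^{a[A}\nabla_a\xi^{bB]}\bigr)\xi_b^{[C}\xi^{D]}
 =\frac{k-2}{2k}\Bigl(\xi^{[A}\bigl(\xi^{aB]}\nabla_a\xi^{bC}\bigr)\xi_b^{D}
 +\xi^{[A}\bigl(\xi^{aB]}\nabla_a\xi^{C}\bigr)\xi^{D}\Bigr)\,.
\end{equation}
Equations \eqref{eq-Z1} and \eqref{eq-Z2} are the two conditions stated in
\cite[Theorem 5.19]{TC17}.

\end{document}
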